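\documentclass[prl,onecolumn,aps,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tri}{\triangle}
\begin{document}

\title{First-Order Quantum Nucleation of Supersolidity: A Proof at Large Finite Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three-sublattice order sets in discontinuously in a Bose-condensed ground state on the triangular lattice. We consider the nearest-neighbor model with at most $q$ bosons per site, i.e., the spin-$q/2$ version of hard-core bosons. For every chemical potential with $0<|\mu/V-3|<3/2$, however close to the particle-hole symmetric line, and all sufficiently large finite $q$, the ground state undergoes a first-order transition at $t/V=1/4+O(q^{-1/2})$. Off-diagonal long-range order holds on both sides. The jump of the structure factor tends to $\frac{4}{81}(\mu/V-3)^2$ as $q$ grows, which yields a quadratic law of the kind previously fitted to simulations, with an explicit coefficient. The proof uses neither a spectral gap nor reflection positivity.
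\end{abstract}
\maketitle

Polar molecules in a triangular optical lattice have been proposed as a route to a supersolid, a state that is Bose condensed and crystalline at once~\cite{pollet}. Nearest-neighbor repulsion already suffices on this lattice. Quantum Monte Carlo (QMC) simulations of hard-core bosons find a supersolid between the solids at fillings $1/3$ and $2/3$~\cite{qmc}, as anticipated by mean-field and spin-wave theory~\cite{murthy}.

What is known about the onset of solid order rests on numerics and approximations. Cluster mean-field theory predicts a jump everywhere except on the particle-hole symmetric line $\mu=3V$~\cite{yamamoto}. Bonnes and Wessel~\cite{bonnes} traced this jump to a $\mathbb Z_3$ anisotropy, resolved it by QMC down to $\mu/V-3\approx0.48$, and fitted its size to a quadratic law. Zhang {\it et al.}~\cite{zhang} also observed discontinuities. Closer to half filling the histograms of Ref.~\cite{bonnes} no longer resolve a jump, and a cubic invariant alone does not force one, as the two-dimensional three-state Potts model shows.

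The established rigorous methods do not cover this transition, because the competing phases are gapless and unrelated by symmetry. Quantum Pirogov-Sinai theory~\cite{qps} perturbs gapped classical states. The large-spin theory of Ref.~\cite{bcs} needs reflection positivity and positive temperature. The Peierls argument of Ref.~\cite{yin} allows for gaplessness, but concerns the breaking of a finite symmetry.

Here we prove that the transition is first order at any given nonzero distance from half filling, provided that the local Hilbert space is large enough. This space is kept finite while the thermodynamic limit is taken. To our knowledge, this is the first proof of a discontinuous onset of solid order in a condensate of lattice bosons with nearest-neighbor couplings. The proof does not reach the hard-core case itself.

We work on the periodic triangular lattice with $N=L^2$ sites, occupations $n_i\in\{0,\dots,q\}$, and
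\begin{equation}
H=-t\sum_{\av{ij}}(b_i^\dagger b_j+{\rm h.c.})+\frac Vq\sum_{\av{ij}}n_in_j-\mu\sum_in_i ,\qquad
\av{n+1|b^\dagger|n}=\sqrt{(n+1)(1-n/q)} .
\end{equation}
This is the spin-$q/2$ XXZ model in a field, and $q=1$ is the model of Ref.~\cite{bonnes}. Solid order is measured by $S/N=\av{|N^{-1}\sum_ie^{i{\bf Q}\cdot{\bf r}_i}n_i/q|^2}$, where $e^{i{\bf Q}\cdot{\bf r}_i}$ runs through the cube roots of unity on the three sublattices. Throughout, $C$ and $c$ denote positive constants that depend only on $\mu/V$.

\medskip\noindent{\bf Theorem.} {\it Let $0<|\mu/V-3|<3/2$, $\Delta=\frac4{81}(\mu/V-3)^2$, and $0<\eta<\Delta/3$. There are $w>0$ and integers $\ell,q_0$ such that each $q\ge q_0$ has a transition point $t_c$ with $|t_c/V-1/4|\le Cq^{-1/2}<w$ and the following properties. Fix $t$ with $|t/V-1/4|\le w$, let $L$ be a sufficiently large multiple of $3\ell$, and take any ground state.

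(i) $|S/N-\Delta|\le\eta$ if $t<t_c$, and $S/N\le\eta$ if $t>t_c$.

(ii) The limiting energy per site has a kink at $t_c$. Its slope in $t$ drops by an amount between $12q(\Delta-\eta)$ and $12q(\Delta+\eta)$.

(iii) The state is Bose condensed: $N^{-2}\sum_{i,j}\av{b_i^\dagger b_j}\ge cq$.}
\medskip

We first identify the competing states. We then show that they cannot mix on large scales, which gives (i) and (ii), and finally prove (iii).

Put $J=2t/V$ and $h=\frac23(\mu/V-3)$, so that $0<|h|<1$ and $\Delta=h^2/9$. Write
\[
z_i=2n_i/q-1,\qquad r_i=\sqrt{1-z_i^2},\qquad a(n)=\tfrac2q\sqrt{(n+1)(q-n)} .
\]
The operator $\hat H=8H/(qV)+{\rm const}$, with lowest eigenvalue $E_0$, has the matrix element $-Ja(m_i)a(m_j)$ between the configurations $m+e_i$ and $m+e_j$. Here $e_i$ adds a particle at site $i$. These elements are nonpositive, so the modulus of a ground state is again a ground state. We may therefore minimize over probability distributions $p$ of the occupations. Completing the square on each bond gives a sum over the $2N$ triangles,
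\begin{equation}\label{eq:E}
\av{\sqrt p|\hat H|\sqrt p}=\sum_\tri E_\tri,\quad
E_\tri=\av{U_\tri}+\frac J2\sum_{ij\subset\tri}K_{ij},\quad
K_{ij}=\sum_ma(m_i)a(m_j)\Big[\sqrt{p(m+e_i)}-\sqrt{p(m+e_j)}\Big]^2 .
\end{equation}
The function $U_\tri$ is the triangle's share of the diagonal terms of $\hat H$, plus $-\frac J2[a(n_i-1)a(n_j)+a(n_i)a(n_j-1)]$ for each of its bonds. Both $a(n_i)$ and $a(n_i-1)$ lie within $2/\sqrt q$ of $r_i$. With a suitable constant in $\hat H$, we thus have
\begin{equation}\label{eq:W}
U_\tri=W_\tri-(J-\tfrac12)\sum_{i<j}r_ir_j+O(q^{-1/2}),\qquad
W_\tri=\tfrac12(z_1+z_2+z_3-h)^2+\tfrac14\sum_{i<j}(r_i-r_j)^2 .
\end{equation}

A zero of $W_\tri$ has equal $|z_i|$ and $\sum z_i=h$. There are exactly four, and they extend to four periodic {\it patterns} $z^{(\alpha)}$. Pattern $0$ is uniform, $z=h/3$. Pattern $\alpha=1,2,3$ has $z=-h$ on sublattice $\alpha$ and $z=h$ elsewhere, and its structure factor is $\Delta$. Their degeneracy at $J=1/2$ is the straight mean-field phase boundary of Ref.~\cite{murthy}.

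Since $h\neq0$, the differentials of $\sum z_i$, $r_1-r_2$ and $r_1-r_3$ are independent at each zero. With $d_\alpha^2=\sum_{i\in\tri}(z_i-z_i^{(\alpha)})^2$, it follows that
\begin{equation}\label{eq:quad}
c\min_\alpha d_\alpha^2\le W_\tri\le C\min_\alpha d_\alpha^2 .
\end{equation}
Fix $\kappa>0$ so small that $W_\tri\le2\kappa$ puts all three $z_i$ within $\min\{|h|/4,(1-|h|)/2\}$ of one pattern. Distinct patterns differ by at least $2|h|/3$ at one end of every bond. Hence two such triangles with a common bond are close to the same pattern.

We use three operations on $p$.

(a) {\it Discarding.} The function $(\sqrt x-\sqrt y)^2$ is convex and homogeneous. So $K_{ij}$ is convex in $p$, and it does not increase when other sites are summed out or changed by independent noise.

(b) {\it Smearing} a site adds to its occupation, modulo $q+1$, an independent uniform integer from $[0,\sqrt q]$. If both ends of a bond are smeared, then $K_{ij}\le Cq^{-1/2}$, by convexity and direct evaluation for the uniform law. If one end is smeared, $K_{ij}$ grows by at most $Cq^{-1/4}$, because such cyclic shifts change $a$ by at most that much. Likewise $U_\tri$ changes by at most $Cq^{-1/4}$ unless an occupation wraps around.

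(c) {\it Conditioning.} Draw a variable $Y$ with probabilities $P(Y|n)$, and let $p_Y$ be the conditional distribution of $n$. On average $\av{U_\tri}$ is unchanged. Expanding the square gives the IMS localization formula~\cite{simon}, with $n=m+e_i$ and $n'=m+e_j$:
\begin{equation}\label{eq:ims}
\E K_{ij}(p_Y)-K_{ij}(p)=\sum_ma(m_i)a(m_j)\sqrt{p(n)p(n')}\sum_Y\Big[\sqrt{P(Y|n)}-\sqrt{P(Y|n')}\Big]^2 .
\end{equation}

Let $\epsilon=2w+q^{-1/4}$. Then $E_\tri\ge\av{W_\tri}-C\epsilon$. Smearing a pattern, rounded to integer occupations, shows that $E_0\le C\epsilon N$. Besides $\kappa$ we need parameters $\ell,\beta,f$. They are chosen in this order, followed by $w$ and $q$, so that
\begin{equation}\label{eq:par}
\ell\gg1,\qquad \beta\ll\kappa/\ell^2,\qquad \sqrt f\ll\beta,\qquad \epsilon\ll\beta,\qquad q\gg\ell^2f^{-6}/\kappa .
\end{equation}

Tile the lattice with regular hexagons of side $\ell$, called {\it cells}. Cells that touch share a side. For a cell $x$ let $W_x=\sum_{\tri\subset x}W_\tri$. Given $n$, we {\it mark} the cells independently with probability $\sin^2\theta(W_x)$. The angle $\theta$ is linear between $\kappa$ and $2\kappa$ and constant elsewhere, so that this probability is $f$ for $W_x\le\kappa$ and $1$ for $W_x\ge2\kappa$. An unmarked cell is close to a single pattern, its {\it label}, and adjacent unmarked cells have equal labels. A {\it contour} is a connected component of marked cells. The floor $f>0$ will make the cost of detecting a contour proportional to its expected size.

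To bound the energy on either side of a contour, we minimize over all subsystems at once. This replaces the induction over stable and unstable phases in Pirogov-Sinai theory~\cite{zahradnik}. A {\it patch} consists of a nonempty set $D$ of cells, a set $F$ of its sites that are frozen at fixed occupations, and a distribution $p$ for its other sites. We require that all boundary sites of $D$ are frozen, and that each boundary loop follows one rounded pattern. In $E_\tri$ we omit $K_{ij}$ when $i$ or $j$ is frozen. Only cells of $D$ are marked. An unmarked cell on a boundary loop has the pattern of that loop as its label.

Let $u$ be the largest number for which
\begin{equation}\label{eq:Phi}
\Phi=\sum_{\tri\subset D}(E_\tri-u)+\beta|F|\ \ge0
\end{equation}
for every patch of the given torus. By compactness some patch has $\Phi=0$. The whole torus with $F=\emptyset$ is a patch, so $-C\epsilon\le u\le E_0/2N\le C\epsilon$.

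\medskip\noindent{\bf Lemma 1.} {\it In any patch and for any $R\ge1$, a given cell $x$ belongs to a contour of at least $R$ cells with probability at most $(300\sqrt f)^R+4\Phi/\kappa$.}

{\it Proof.} Let $\Gamma$ be the contour of $x$ if it has at least $R$ cells, and let $\Gamma=\emptyset$ otherwise. Let $Y$ record $\Gamma$ and the labels of the cells adjacent to it.

We first bound the cost of conditioning on $Y$. A hop affects a set $\mathcal B$ of at most six cells and changes each $W_y$ by $O(q^{-1/2})$. Fix the marks and labels outside $\mathcal B$. Then $Y$ is independent of those in $\mathcal B$, unless $\Gamma$ meets $\mathcal B$ when all of $\mathcal B$ is marked. Given $n$, this exception has probability at most $f^{-6}P(\Gamma\cap\mathcal B\neq\emptyset\,|\,n)$, and the same holds for $n'$. By convexity, the last sum in Eq.~(\ref{eq:ims}) is at most $C/q$ times this probability. Summing over bonds,
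\begin{equation}\label{eq:cost}
\E\,\Phi(p_Y)\le\Phi(p)+C\ell^2f^{-6}q^{-1}\,\E|\Gamma| .
\end{equation}

Next fix $Y$ with $\Gamma\ne\emptyset$, and remove $\Gamma$ from $D$. For an integer $s\in[0,\ell-2]$, freeze every remaining site within graph distance $s$ of $\Gamma$ to the pattern labeling its cell. Keep the marginal of $p_Y$ on the other sites. All affected cells are adjacent to $\Gamma$ and hence unmarked. Their labels agree with each other and with the old boundary loops wherever they meet. The result is therefore a patch, or is empty, and it has $\Phi\ge0$.

In this step no $K_{ij}$ increases, and $|F|$ grows by at most $C\ell^2|\Gamma|$. A triangle with all vertices within distance $s$ gains at most $C\epsilon$. A triangle with vertices at distances $s$ and $s+1$ gains at most $C\av{W_\tri}+C\epsilon$, by Eq.~(\ref{eq:quad}). Each triangle is of this second kind for at most one $s$, and the at most $6|\Gamma|$ adjacent cells have $W_y<2\kappa$. Averaging over $s$ gives
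\[
\Phi(p_Y)\ge\sum_{y\in\Gamma}\av{W_y}_{p_Y}-C\big[\kappa/\ell+(\epsilon+\beta)\ell^2\big]|\Gamma| .
\]
By Eq.~(\ref{eq:Phi}) this also holds for $\Gamma=\emptyset$. Let $\Gamma'$ consist of the cells of $\Gamma$ with $W_y\ge\kappa$. With Eqs.~(\ref{eq:par}) and (\ref{eq:cost}), we obtain $\Phi(p)\ge\kappa\,\E|\Gamma'|-\frac\kappa4\E|\Gamma|$.

At most $36^k$ connected sets of $k$ cells contain $x$. Given $n$, a set in which more than half of the cells have $W_y<\kappa$ is entirely marked with probability at most $f^{k/2}$. Thus $2\E|\Gamma'|\ge\E|\Gamma|-\sum_{k\ge R}k(36\sqrt f)^k$, and
\[
P(\Gamma\ne\emptyset)\le\E|\Gamma|\le\frac{4\Phi}\kappa+2\sum_{k\ge R}k(36\sqrt f)^k\le\frac{4\Phi}\kappa+(300\sqrt f)^R .\qquad\square
\]

\noindent{\bf Lemma 2.} {\it Let $L$ be large. In a connected patch with $\Phi=0$, any two cells $x,y$ are unmarked and have the same label with probability at least $1-C\sqrt f$.}

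{\it Proof.} By Lemma 1, with probability at least $1-\sqrt f$ all contours have fewer than $L/10\ell$ cells. Each of them then has a hull, consisting of the contour and everything it encloses. A contour of $R$ cells whose hull contains $x$ passes within $R$ cells of $x$. So $x$ or $y$ lies in a hull with probability at most $C\sum_RR^2(300\sqrt f)^R\le C\sqrt f$.

Suppose that neither does. The boundary of a hull is a single loop. Each of its sides borders an unmarked cell or belongs to the boundary of $D$. Each side therefore carries a pattern, and consecutive sides carry the same one. Hulls are nested or disjoint. A path in $D$ from $x$ to $y$ thus leaves each maximal hull with the label with which it entered, and it cannot change label elsewhere. $\square$

\medskip\noindent{\bf Lemma 3.} {\it For large $L$ we have $u=E_0/2N$. Hence every ground state has $\Phi=0$ and obeys Lemma 2.}

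{\it Proof.} Take a patch with $\Phi=0$, and let it have $T$ triangles. By (a) we may pass to a connected component. By Lemma 2 each cell is marked with probability at most $C\sqrt f$. This also bounds the probability that smearing a given site wraps around.

If $D$ has a boundary, Lemma 2 shows in addition that all its loops follow the same pattern $\alpha$, and that each cell has label $\alpha$ with probability $1-O(\sqrt f)$. Since $\Phi=0$ implies $\sum\av{W_\tri}\le C\epsilon T$, Eq.~(\ref{eq:quad}) then gives
\begin{equation}\label{eq:clean}
\sum_{\tri\subset D}\av{d_\alpha^2}\le C(\epsilon+\sqrt f)\,T .
\end{equation}

We build a trial state by a ``dead leaves'' covering~\cite{leaves}. The symmetries of the torus that preserve each sublattice fix every pattern. They act transitively on the triangles and on each sublattice. Lay down a sequence of copies of the patch, moved by independent uniformly random such symmetries, and assign each site to the first copy that contains it. Take the product of the corresponding marginals. Let $F'$ be the set of sites that are frozen in their own copy, and smear all sites within distance $1$ of $F'$. Each sublattice of $D$ has at least $T/6$ sites, so $\E|F'|\le6N|F|/T$.

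Let $T^+$ count the triangles with a vertex in $D$. Then $T^+-T\le6|F|$ and $T^+\le13T$. For a given triangle of the torus, consider the first copy that contains one of its vertices.

With probability $T/T^+$ the triangle belongs to this copy, and its preimage is uniform in $D$. By (a), its energy is at most that of the preimage unless one of its vertices is smeared. In that event (b) bounds the excess by $C(\epsilon+\sqrt f)$. Note that both ends are smeared on every bond whose $K_{ij}$ had been omitted.

Otherwise the triangle touches the boundary of this copy from outside. Its vertices in this copy are frozen to pattern $\alpha$, and all three vertices are smeared. Each remaining vertex belongs to a later copy, in which its preimage is uniform on its sublattice. By Eqs.~(\ref{eq:quad}) and (\ref{eq:clean}) and by (b), the mean energy of such a triangle is at most $C(\epsilon+\sqrt f)$.

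The variational principle now gives
\[
\frac{E_0}{2N}\le\frac1{T^+}\sum_{\tri\subset D}E_\tri+C(\epsilon+\sqrt f)\frac{|F|}T .
\]
Multiply by $T^+$, and use $|E_0|\le C\epsilon N$ and $\Phi=0$. This yields $TE_0/2N\le uT-[\beta-C(\epsilon+\sqrt f)]|F|\le uT$. $\square$
\medskip

We now prove (i) and (ii) by a forbidden-gap argument~\cite{gap}. Let $\delta=(\epsilon+\sqrt f)^{1/2}$, which can be made as small as we wish. Let $B(n)$ be the average of $r_ir_j$ over all bonds. It equals $B_0=1-h^2/9$ in the uniform pattern and $B_1=1-h^2$ in the ordered ones.

In a ground state, let $\alpha$ be the label of one fixed cell, with $\alpha=0$ if that cell is marked. Lemma 3 and Eq.~(\ref{eq:quad}) give $\E\sum_\tri d_\alpha^2\le C\delta^2N$. Hence, with $P_{\rm s}=P(\alpha\neq0)$,
\begin{equation}\label{eq:peaks}
S/N=P_{\rm s}\Delta+O(\delta),\qquad \av B=(1-P_{\rm s})B_0+P_{\rm s}B_1+O(\delta),
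\end{equation}
and $B(n)$ lies within $O(\delta)$ of $B_0$ or $B_1$ in the mean. Any state $\sqrt p$ with energy at most $C\epsilon N$ has $\sum K_{ij}\le C\epsilon N$, and therefore
\begin{equation}\label{eq:slope}
\av{\partial_J\hat H}/N=-6\av B+O(\delta).
\end{equation}
Comparing a ground state with the smeared patterns in Eq.~(\ref{eq:W}) gives
\begin{equation}\label{eq:cmp}
(J-\tfrac12)(B_k-\av B)\le Cq^{-1/2},\qquad k=0,1 .
\end{equation}
For large $q$, the slope (\ref{eq:slope}) is therefore $-6B_1+O(\delta)$ at $J=\frac12-2w$ and $-6B_0+O(\delta)$ at $J=\frac12+2w$.

The function $E_0(J)$ is concave, and at a level crossing superpositions realize all intermediate slopes. So for some $J_L$ there is a ground state with slope $-3(B_0+B_1)$. It has $P_{\rm s}=\frac12+O(\delta)$, i.e., a two-peak histogram of the kind seen in Ref.~\cite{bonnes}. Equation~(\ref{eq:cmp}) gives $|J_L-\frac12|\le Cq^{-1/2}$.

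Split this state with a variable $Y\in\{0,1\}$. We take $P(Y=0|n)=\sin^2\vartheta(B)$, where $\vartheta$ rises linearly from $0$ at $B_1$ to $\pi/2$ at $B_0$ and is constant elsewhere. A hop changes $B$ by $O(1/N)$, so the total cost in Eq.~(\ref{eq:ims}) is $O(1/N)$. Each outcome has probability $\frac12+O(\delta)$. Both conditional states therefore have energy $E_0(J_L)+O(1/N)$, and they have $\av B=B_Y+O(\delta)$.

Use them as trial states at other values of $J$, and pass to a subsequence with $J_L\to J_c$. The limit $e(J)=\lim E_0/N$ then satisfies
\[
e(J)\le e(J_c)+(J-J_c)\,[-6B_Y+O(\delta)],\qquad Y=0,1 .
\]
By concavity and Eqs.~(\ref{eq:peaks}) and (\ref{eq:slope}), for large $L$ every ground state has $P_{\rm s}=O(\delta)$ if $J>J_c$, and $P_{\rm s}=1-O(\delta)$ if $J<J_c$. This proves (i), with $t_c=VJ_c/2$. The slope of $e$ drops by $6(B_0-B_1)+O(\delta)=48\Delta+O(\delta)$ at $J_c$. Since $\partial_tH=\frac q4\partial_J\hat H$, (ii) follows.

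We turn to (iii). We carry an extra particle through the ground state along a random route, and bound the second moment of the resulting likelihood. Averaging over routes that rarely meet goes back to Refs.~\cite{bpp,sync}, and it was recently used to prove condensation of dilute hard spheres in three dimensions~\cite{openai}. Here the routes run in imaginary time, and the extra particle has to evade full sites.

Call a site {\it extreme} if $|z_i|\ge(3+|h|)/4$. If $p$ is supported on $|z_i|>(1+|h|)/2$, a cell containing $i$ is certainly marked. Lemmas 1 and 3 then give $\av{\hat H}-E_0\ge\kappa/8$. Split an arbitrary $p$ as above, with an angle that is linear in $|z_i|$ between these two thresholds. Equation~(\ref{eq:ims}) shows that
\begin{equation}\label{eq:ext}
\av{\sqrt p|\hat H-E_0|\sqrt p}\ge\frac\kappa8P(i\text{ is extreme})-Cq^{-2}.
\end{equation}

The routes are a multiscale variant of the unpredictable paths of Ref.~\cite{bpp}. Let $\Theta$ be the power of two in $[2L,4L)$. From now on $|\cdot|$ is the Euclidean distance on the torus.

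\medskip\noindent{\bf Lemma 4.} {\it For any sites $i,j$ there is a random path $\gamma(\tau)$, $0\le\tau\le\Theta$, from $i$ to $j$ with speed at most $1$, such that the distance $\sigma(\tau)$ between two independent copies obeys $\E\exp(c\int_0^\Theta e^{-\sigma}d\tau)\le2$.}

{\it Proof.} To the straight path add $\sum_kZ_k(\tau)$, summed over $1\le2^k<\Theta$. Here $Z_k$ interpolates linearly between independent vectors placed at the multiples of $2^k$. They are uniform in a disk of radius $2^{2k/3}/40$, except that they vanish at $0$ and $\Theta$. The speed is less than $1$, and the displacement is $O(L^{2/3})$, so the periodicity does not affect $\sigma$.

Let $0=\tau_0<\dots<\tau_s\le\Theta/2$, and suppose that $2^{k+1}\le\tau_s-\tau_{s-1}<2^{k+2}$ for some $k\ge0$. The vector of $Z_k$ nearest to $\tau_s$ has weight at least $1/2$ at $\tau_s$, and it has no influence up to $\tau_{s-1}$. Averaging $e^{-\sigma(\tau_s)}$ over it gives at most $C2^{-4k/3}$. Smaller gaps are trivial. By iteration,
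\[
\E\prod_{l=1}^se^{-\sigma(\tau_l)}\le\prod_{l=1}^sC(1+\tau_l-\tau_{l-1})^{-4/3}.
\]
The factors are integrable, so expanding the exponential proves the bound on $[0,\Theta/2]$. Time reversal and the Cauchy-Schwarz inequality complete the proof. $\square$
\medskip

The operator in (iii) conserves the particle number. It thus suffices to treat a ground state $\Psi$ with fixed particle number, which is positive by the Perron-Frobenius theorem. Let $A=\lambda q(\hat H-E_0)\ge0$. We will choose a large constant $\Lambda$, then a small constant $\lambda$, and finally $q$.

Denote the diagonal of $A$ by $A_0(n)$, and its hop amplitudes by $-g$, where $g=\lambda qJa(m_i)a(m_j)$. A history $\omega=(n(\tau))_{0\le\tau\le\Theta}$ has the Feynman-Kac weight $I(\omega)=e^{-\int A_0d\tau}\prod_{\rm hops}g$. The density $\Psi(n(0))I(\omega)\Psi(n(\Theta))$ defines a probability measure whose one-time law is $\Psi^2$.

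Given $\omega$ and $\gamma$, and provided that $i$ is not extreme at time $0$, start a {\it carrier} $X(\tau)$ at $i$. It makes two kinds of jumps.

{\it Voluntary:} if $|X-\gamma|\ge2$, the carrier jumps at rate $\Lambda$ to its neighbor nearest to $\gamma$, unless that site is full. This lowers $|X-\gamma|$ by at least $1/2$.

{\it Forced:} if a hop of $\omega$ fills the site $X$, the carrier jumps at that instant to the site from which the particle came.

Then $n'=n+e_X$ is an allowed history $\omega'$ with one more particle. Voluntary jumps are hops of $\omega'$, and forced jumps leave $n'$ unchanged. Keep the runs in which the carrier ends at a site $j'$ that is not extreme in $n(\Theta)$ and has $|j'-j|\le R_0$, with $R_0$ a constant chosen below. Let $\nu_*$ be the resulting measure of $(\omega',j')$, averaged over $\gamma$.

Let $\nu$ have the density $\Psi(n'(0)-e_i)I(\omega')\Psi(n'(\Theta)-e_{j'})$, with the same restrictions at both ends. The matrix element of $b^\dagger$ is at least $c\sqrt q$ on a site that is not extreme. Writing $|\nu|$ for the total mass and using the Cauchy-Schwarz inequality, we get
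\begin{equation}\label{eq:cs}
\frac Cq\sum_{|j'-j|\le R_0}\av{\Psi|b_{j'}e^{-\Theta A}b_i^\dagger|\Psi}\ \ge\ |\nu|\ \ge\ \frac{|\nu_*|^2}M,\qquad M=\int\Big(\frac{d\nu_*}{d\nu}\Big)^2d\nu .
\end{equation}
It remains to show that $M\le C$ and $|\nu_*|\ge1/2$.

The quantity $M$ is a sum over two carriers $X,X'$ with independent routes $\gamma,\gamma'$ that produce the same $\omega'$. Their underlying histories are $n=n'-e_X$ and $\tilde n=n'-e_{X'}$. The weight is $\Psi(n(0))\Psi(n(\Theta))I(\omega)I(\tilde\omega)/I(\omega')$ times the two carrier laws.

This weight is multiplicative in time. It decays at the rate $A_0(n)+A_0(\tilde n)-A_0(n')$, plus $\Lambda$ for each carrier that is able to jump voluntarily. Up to exchanging the carriers, its transition rates are
\[
\begin{array}{ll}
g(n)g(\tilde n)/g(n') & \text{for a hop of $n'$ that moves no carrier,}\\
\Lambda g(\tilde n)/g(n') & \text{for a voluntary jump of $X$, which is a hop of $\tilde n$,}\\
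g(n) & \text{for a forced jump of $X$,}\\
\Lambda^2/g(n') & \text{for a common voluntary jump of $X=X'$,}
\end{array}
\]
where the argument of $g$ is the configuration in which the hop is evaluated.

Put $m=n'-e_X-e_{X'}$, replacing an entry $-1$ by $0$. Let $\varphi_{XX'}(m)\ge0$ be the weight accumulated up to time $\tau$, including the factor $\Psi(n(0))$. We compare with a reference evolution, in which $m$ evolves under $-A$ and the two carriers ride on $m$ by the above rules. For $|X-X'|>1$ the two evolutions coincide exactly, because no bond touches both carriers and $A_0$ couples only nearest neighbors.

Let $\chi(m)$ indicate that some site within distance $1$ of a carrier is extreme. For $|X-X'|\le1$ and large $q$, the true rates exceed the reference rates by at most
\begin{equation}\label{eq:err}
C\lambda(1+\sqrt q\,\chi),
\end{equation}
and only for boundedly many local transitions. The decay rate falls short of its reference value by at most the same amount. To see this, consider two cases.

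If $\chi=0$, there are no forced jumps, each relevant $g$ is of order $\lambda q$, and one extra particle changes it by a factor $1+O(1/q)$.

If $\chi=1$, we use $|a(k)-a(k-1)|\le Cq^{-1/2}$, together with $a(k)\ge2/\sqrt q$ and $a(k-1)/a(k)\le\sqrt2$ for $0\le k<q$. The first rate then differs from $g(m)$ by $O(\lambda\sqrt q)$. Forced jumps, and hops that change a replaced entry, contain a factor $a(q-1)=a(0)=2/\sqrt q$, so they are $O(\lambda\sqrt q)$ themselves. The terms containing $\Lambda$ are bounded independently of $q$.

In both cases $A_0(n)+A_0(\tilde n)-A_0(n')=A_0(m)+O(\lambda)$. This establishes Eq.~(\ref{eq:err}).

With $\ell^2$ norms in $m$, define
\[
v=\|\varphi_{XX'}\|,\quad \bar v=\|\chi\varphi_{XX'}\|,\quad \varpi=e^{|X-\gamma|+|X'-\gamma'|},\quad
G=\sum_{X,X'}\varpi v,\quad \psi=\sum_{X,X'}\varphi_{XX'} .
\]
Under the reference evolution $\dot\psi=-A\psi$, which does not increase $\|\psi\|$. Since $|X-X'|\le1$ implies $\varpi\ge e^{\sigma-1}$, Eq.~(\ref{eq:err}) gives
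\begin{equation}\label{eq:psi}
\frac{d}{d\tau}\|\psi\|\le C\lambda e^{-\sigma}\sum\varpi\,(v+\sqrt q\,\bar v).
\end{equation}
Let $s\in\{0,1,2\}$ count the carriers at distance at least $2$ from their routes. Then
\begin{equation}\label{eq:G}
\dot G\le\sum\varpi\Big[\Big(C-\frac{\Lambda s}3\Big)v+C\lambda\sqrt q\,\bar v-c\lambda q\,\frac{\bar v^2}v\Big].
\end{equation}
Here the last term comes from $-\av{\varphi|A|\varphi}/v$ and Eq.~(\ref{eq:ext}). Each of the $s$ carriers removes at least $\Lambda(v-\bar v^2/v)$ from $v$, and it feeds at most $\Lambda v$ into a state whose $\varpi$ is smaller by a factor $e^{-1/2}<2/3$. The resulting $2\Lambda\bar v^2/v$ is absorbed in the last term. Forced jumps, the excess (\ref{eq:err}) and the motion of the routes give the two terms with $C$. For large $q$, the constants do not depend on $\Lambda$ or on $\lambda\le1$.

Now set $\mathcal L=\|\psi\|+\sqrt\lambda\,e^{-\sigma}G$. Add Eqs.~(\ref{eq:psi}) and (\ref{eq:G}), and use $|\dot\sigma|\le2$ and $C\sqrt{\lambda q}\,\bar v-c\lambda q\,\bar v^2/v\le C^2v/4c$. We obtain
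\[
\dot{\mathcal L}\le\sqrt\lambda\,e^{-\sigma}\sum\varpi\,(C-\Lambda s/3)\,v .
\]
Fix $\Lambda$ so large that the bracket is at most $-1$ for $s\ge1$. There are boundedly many terms with $s=0$, and each has $\varpi\le e^4$ and $v\le\|\psi\|$. Thus $\dot{\mathcal L}\le C\sqrt\lambda\,e^{-\sigma}\mathcal L$, with $\mathcal L(0)\le C$. For small $\lambda$, Lemma 4 gives $\E\mathcal L(\Theta)\le C$. Pairing with the final factor $\Psi$, we conclude that $M\le C\,\E\|\psi(\Theta)\|\le C$.

For a single carrier the reference evolution is exact and $\|\psi\|\le1$. The same estimate then gives $\dot G\le-G+C$, and hence $\E e^{|X(\Theta)-j|}\le C$. Choose the constant $R_0$ so that the carrier ends farther than $R_0$ from $j$ with probability at most $1/4$. By Eq.~(\ref{eq:ext}), a given site is extreme at a given time with probability $O(q^{-2})$. So $|\nu_*|\ge1/2$ for large $q$.

Summing Eq.~(\ref{eq:cs}) over $i$ and $j$, and using $e^{-\Theta A}\le1$, gives $\sum_{i,j}\av{b_jb_i^\dagger}\ge cqN^2$. Reordering the operators changes this sum by at most $N$. This proves (iii) and completes the proof of the theorem. $\square$

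The particle-hole symmetric line behaves differently. At $h=0$ the four zeros of $W_\tri$ merge into $z=0$. The bound $\sum\av{W_\tri}\le C\epsilon N$ still holds, so compactness gives $S/N\to0$, uniformly in $L$, as $q\to\infty$ and $t\to V/4$. No jump survives there in this limit. This agrees with the continuous transition found in Ref.~\cite{bonnes}, but it does not prove continuity at finite $q$.

In conclusion, a supersolid on the triangular lattice forms through a first-order quantum phase transition for every $0<|\mu/V-3|<3/2$, once the number of levels per site is large enough. All four patterns have the filling $n/q=1/2+h/6$, so this range corresponds to all fillings between $1/3$ and $2/3$ other than $1/2$. The limiting jump $\Delta$ equals $0.011$ and $0.028$ at $\mu/V=3.48$ and $3.75$, where Ref.~\cite{bonnes} reports $0.0125$ and about $0.04$ for $q=1$.

Three questions remain open. Our threshold $q_0$ is large and grows as $\mu\to3V$, so we cover neither $q=1$ nor the limit $\mu\to3V$ at fixed $q$, where critical fluctuations may alter the quadratic law. On the superfluid side we bound $S/N$ by an arbitrarily small $\eta$, but we do not show that it vanishes. Finally, the 3D XY character of the endpoint at half filling still awaits a proof.

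\end{document}
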